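\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{The largest strongly cospectral sets in cubelike graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that for every $d\geq 6$, the maximum number of pairwise strongly cospectral vertices in a Cayley graph of $\Z_2^d$ is exactly $2^{\lfloor d/2\rfloor-1}$. This answers a question of \'Arnad\'ottir and Godsil: in this range, their bound $2^{\lceil d/2\rceil-1}$ is attained when $d$ is even and can be halved when $d$ is odd. Our upper bound also holds for Cayley graphs of $\Z_2^{d_1}\times\Z_4^{d_2}$. The extremal graphs are built from spreads.
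\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to compare two vertices of a graph is to look at how they sit relative to the eigenspaces of its adjacency matrix $A$. Vertices $u$ and $v$ are \textsl{strongly cospectral} if, for each eigenspace, the orthogonal projections of their characteristic vectors onto it agree up to sign.

The notion arose in the theory of quantum walks. There is \textsl{perfect state transfer} from $u$ to $v$ if the $(u,v)$-entry of $\exp(i\tau A)$ has absolute value one at some time $\tau$, and Godsil \cite{godsil2012} observed that this forces $u$ and $v$ to be strongly cospectral. Strong cospectrality is an equivalence relation, and its classes can have more than two elements. On the other hand, Godsil and Smith \cite{godsilsmith} proved that on three or more vertices there are always at least two classes. So we may ask how large a class can be.

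\'Arnad\'ottir and Godsil \cite{AG} studied this problem for Cayley graphs whose connection set is closed under conjugation. They showed that if such a graph has $n$ vertices and an eigenvalue of multiplicity $m$, then each class has at most $n/m$ elements. Their principal application is to \textsl{cubelike graphs}, the Cayley graphs of $\Z_2^d$. Write $s(d)$ for the maximum number of pairwise strongly cospectral vertices in a cubelike graph on $2^d$ vertices. They proved in \cite[Corollary 8.3]{AG} that
\begin{equation}\label{eq:AG}
  s(d)\leq 2^{\lceil d/2\rceil-1}\qquad (d\geq3).
\end{equation}
They also showed that equality holds for $3\leq d\leq 6$ and that $s(d)\geq4$ for $d\geq5$, and they asked whether equality holds in every dimension.

Sin \cite{sin} then proved that $s(d)$ is unbounded. He obtains $2^k$ pairwise strongly cospectral vertices in a Cartesian product of $k$ cubelike graphs of odd dimensions $n_1,\dots,n_k$, where $n_1\geq 5$ and $n_i>2n_{i-1}+7$. This gives eight such vertices in dimension $71$, and in general a lower bound on $s(d)$ that is linear in $d$. To our knowledge, neither this bound nor \eqref{eq:AG} has been improved since.

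In this paper we close the gap between the two.

\begin{thm*}
  For every $d\geq 6$ we have $s(d)=2^{\lfloor d/2\rfloor-1}$, and the maximum is attained by a connected graph.
\end{thm*}

By the results quoted above and the examples $K_2$ and $C_4$, the values $s(1),\dots,s(5)$ are $2,2,2,2,4$, so $s(d)$ is now known for all $d$. The upper bound is Theorem \ref{thm:upper}. It holds for all groups $\Z_2^{d_1}\times\Z_4^{d_2}$ of order $2^d$, and so for odd $d\geq7$ it also halves the bound of \cite[Theorem 9.2]{AG}. Its proof uses the second moment of the spectrum, as does that of \eqref{eq:AG}, but it does not go through multiplicities. The lower bound is Theorem \ref{thm:lower}.

The construction draws on several earlier ideas. In a cubelike graph, an eigenvalue modulo four determines the value of the corresponding character on the sum of the connection set; this goes back to Bernasconi, Godsil and Severini \cite{BGS}. Sin's idea was to split the connection set into parts whose contributions to an eigenvalue can be recovered separately. He tells them apart by their size, whereas we use divisibility by powers of two. Our parts combine unions of spread elements, as in Dillon's difference sets \cite{dillon} and the theory of divisible codes \cite{HKK}, with McFarland's device \cite{mcfarland} of placing hyperplanes of a subspace in distinct cosets of that subspace.

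\section{Preliminaries}

All groups will be finite, abelian and written additively. If $\C\subseteq G\setminus\{0\}$ and $\C=-\C$, then $X(G,\C)$ is the graph on $G$ in which two elements are adjacent when their difference is in $\C$. For a character $\chi$ and a subset $D$ of $G$, put
\[\chi(D):=\sum_{g\in D}\chi(g).\]
The eigenvalues of $X(G,\C)$ are the numbers $\chi(\C)$. We write $1$ for a trivial character and $\one_S$ for the indicator function of a set $S$.

A subgroup is \textsl{strongly cospectral} in $X(G,\C)$ if its elements are pairwise strongly cospectral. We need only the following facts about strong cospectrality. The first is proved in \cite[Sections 3 and 4]{AG}. The second is the abelian case of a criterion of Sin and Sorci \cite{sinsorci}; see \cite[Theorem 10.1]{AG}.

\begin{thm}\label{thm:criterion}
  Let $X=X(G,\C)$.
  \begin{enumerate}
    \item The vertices strongly cospectral to $0$ form an elementary abelian $2$-subgroup of $G$, whose cosets are the strong cospectrality classes of $X$.
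    \item An elementary abelian $2$-subgroup $H$ is strongly cospectral if and only if any two characters $\chi,\psi$ of $G$ with $\chi(\C)=\psi(\C)$ agree on $H$. \qed
  \end{enumerate}
\end{thm}

\begin{lem}\label{lem:double}
  Suppose that $H$ is strongly cospectral in $X=X(G,\C)$. Then $H\times\{0\}$ is strongly cospectral in $X(G\times\Z_2,\C\times\{0\})$. If $X$ is disconnected, then $H$ is strongly cospectral in the complement of $X$, which is connected.
\end{lem}
\begin{proof}
  We use Theorem \ref{thm:criterion}. For a character of $G\times\Z_2$, both the eigenvalue and the restriction to $H\times\{0\}$ depend only on the restriction to $G\times\{0\}$. This gives the first claim. In the complement of $X$, a character $\chi\neq1$ has eigenvalue $-1-\chi(\C)$. The trivial character gives the degree, which is a simple eigenvalue of a connected regular graph. This gives the second claim.
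\end{proof}

\section{An upper bound}

A strongly cospectral subgroup $H$ splits the spectrum into $|H|$ disjoint sets, one for each character of $H$. The averages of these sets are small, so a typical set has members on both sides of zero. Only a few sets can have members close to zero, and this forces the second moment of the spectrum to be large.

\begin{thm}\label{thm:upper}
  Let $G=\Z_2^{d_1}\times\Z_4^{d_2}$ with $d:=d_1+2d_2\geq6$. Then a Cayley graph of $G$ has at most $2^{\lfloor d/2\rfloor-1}$ pairwise strongly cospectral vertices.
\end{thm}
\begin{proof}
  Suppose that $X(G,\C)$ is a counterexample. By Theorem \ref{thm:criterion} it has a strongly cospectral subgroup $H$ of order $h:=2^{\lfloor d/2\rfloor}\geq8$. By Lemma \ref{lem:double} we may assume that $d$ is odd, so $|G|=2h^2$.

  Let $f:=\one_\C-\frac12$, and for each character $\chi$ of $G$ let $\lambda_\chi:=\sum_{g\in G}f(g)\chi(g)$. These numbers are real, and $\lambda_\chi=\chi(\C)$ if $\chi\neq1$. The terms $i$ and $-i$ in $\chi(\C)$ cancel in pairs, so $\chi(\C)$ is an integer with the parity of $|\C|$.

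  Each character $\alpha$ of $H$ has $2h$ extensions to $G$. Let $\mu_\alpha$ be the average of $\lambda_\chi$ over these extensions. By orthogonality $\mu_\alpha=\sum_{g\in H}f(g)\alpha(g)$. Since $f(0)=-\frac12$, Fourier inversion and Parseval's identity give
  \begin{equation}\label{eq:moments}
    \sum_\alpha\mu_\alpha=-\frac h2,\qquad
    \sum_\alpha\mu_\alpha^2=\frac{h^2}4,\qquad
    \frac1{2h}\sum_\chi\lambda_\chi^2=\frac{h^3}2.
  \end{equation}

  The $h$ sets $S_\alpha:=\{\lambda_\chi:\chi|_H=\alpha,\ \chi\neq1\}$ are pairwise disjoint by Theorem \ref{thm:criterion}. Let $\eta=0$ if $|\C|$ is odd and $\eta=1$ if $|\C|$ is even. Order the sets $S_\alpha$ by their least non-negative element, putting those with no such element last, and set $x_\alpha:=2i-1-\eta$ if $S_\alpha$ is in position $i$. Order them again by the least absolute value of a negative element, putting those with no negative element last, and set $y_\alpha:=2i-1+\eta$ if $S_\alpha$ is now in position $i$. By disjointness and parity, every $\lambda\in S_\alpha$ satisfies $\lambda\geq x_\alpha$ or $\lambda\leq-y_\alpha$. Hence
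  \begin{equation}\label{eq:gap}
    (\lambda-x_\alpha)(\lambda+y_\alpha)\geq0\qquad(\lambda\in S_\alpha).
  \end{equation}

  Write $x_\alpha=h-\eta+u_\alpha$ and $y_\alpha=h+\eta+v_\alpha$. As $\alpha$ varies, each of $u_\alpha$ and $v_\alpha$ runs once through $\pm1,\pm3,\dots,\pm(h-1)$, so
  \[\sum_\alpha u_\alpha^2=\sum_\alpha v_\alpha^2=\frac{h^3-h}3=:\Delta.\]
  Let $w_\alpha:=u_\alpha+v_\alpha$. This is an even integer and $x_\alpha+y_\alpha=2h+w_\alpha$. Define
  \[Q_\alpha:=\frac{w_\alpha^2}2+\frac1{2h}\sum_{\chi|_H=\alpha}(\lambda_\chi-x_\alpha)(\lambda_\chi+y_\alpha),
  \qquad T:=\sum_\alpha(v_\alpha-u_\alpha)\mu_\alpha.\]
  We have
  \begin{gather*}
    \sum_\alpha\frac{w_\alpha^2}2=\Delta+\sum_\alpha u_\alpha v_\alpha,\qquad
    \sum_\alpha x_\alpha y_\alpha=h^3-\eta h+\sum_\alpha u_\alpha v_\alpha,\\
    \sum_\alpha(y_\alpha-x_\alpha)\mu_\alpha=T-\eta h,
  \end{gather*}
  and together with \eqref{eq:moments} these yield
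  \begin{equation}\label{eq:sumQ}
    \sum_\alpha Q_\alpha=\Delta-\frac{h^3}2+T=T-\frac\Delta2-\frac h2.
  \end{equation}

  If $\alpha\neq1$, then $Q_\alpha\geq w_\alpha^2/2$ by \eqref{eq:gap}. If $\alpha=1$, the only term not covered by \eqref{eq:gap} is the one with $\chi=1$, and it is at least $-(x_1+y_1)^2/4$. Thus
  \[Q_1\geq\frac{w_1^2}2-\frac{(2h+w_1)^2}{8h}
  =-\frac h2+\left(\frac{w_1^2-w_1}2-\frac{w_1^2}{8h}\right).\]
  Since $w_1$ is even, the expression in parentheses is positive unless $w_1=0$. Comparing with \eqref{eq:sumQ}, we find that
  \begin{equation}\label{eq:T}
    T\geq\Delta/2,\quad\text{with equality only if $w_\alpha=0$ for all $\alpha$.}
  \end{equation}
  The Cauchy--Schwarz inequality and \eqref{eq:moments} give $T\leq h\sqrt\Delta$. Therefore $\Delta\leq4h^2$, that is, $h^2-1\leq12h$. This leaves only $h=8$.

  Suppose then that $h=8$, so $\Delta=168$ and $T\geq84$. The eight numbers $\mu_\alpha$ are integers with the parity of $|\C\cap H|$. Their sum is $-4$ and the sum of their squares is $16$. With exponents denoting multiplicities, they therefore form one of the multisets
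  \[\{-4,0^{(7)}\},\quad\{-1^{(7)},3\},\quad\{-2^{(3)},0^{(4)},2\},\quad\{-3,-1^{(4)},1^{(3)}\}.\]
  Write $T=T'+T''$, where $T':=\sum v_\alpha\mu_\alpha$ and $T'':=\sum(-u_\alpha)\mu_\alpha$. Both sums pair the $\mu_\alpha$ with an arrangement of $\pm1,\pm3,\pm5,\pm7$. By the rearrangement inequality, the maximum of such a sum in the four cases is $28$, $28$, $44$ and $44$. So one of the last two cases holds. A transposition in the arrangement changes the sum by a product of two even numbers, and hence $T'$ and $T''$ are multiples of four. If $T=84$, then \eqref{eq:T} gives $T'=T''=42$, which is impossible. It follows that $T'=T''=44$, and $\sum Q_\alpha=0$ by \eqref{eq:sumQ}.

  The average of $\lambda_\chi^2$ over the extensions of $\alpha$ is at least $\mu_\alpha^2$, so for every $\alpha$,
  \[Q_\alpha\geq w_\alpha^2/2+(\mu_\alpha-x_\alpha)(\mu_\alpha+y_\alpha).\]
  If $\eta=0$, take $\alpha$ with $v_\alpha=-7$, so that $y_\alpha=1$. As $T'$ is maximal, $\mu_\alpha$ is the least member of the multiset. Hence $\mu_\alpha\leq-2$, and the product above is at least $x_\alpha+2=17+w_\alpha$. If $\eta=1$, take $\alpha$ with $u_\alpha=-7$, so that $x_\alpha=0$. As $T''$ is maximal, $\mu_\alpha$ is the greatest member of the multiset. Hence $\mu_\alpha\geq1$, and the product is at least $1+y_\alpha=17+w_\alpha$. In both cases $Q_\alpha\geq17+w_\alpha+w_\alpha^2/2>16$. The other seven terms of $\sum Q_\alpha$ add up to at least $-4$, and we have a contradiction.
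\end{proof}

\section{Spreads and character sums}

We now begin the construction. Fix $t\geq3$ and regard $G=\Z_2^{2t}$ as a vector space over $\F_2$ with basis $e_0,\dots,e_{2t-1}$. From here on, \textsl{congruences are modulo $2^t$} unless we say otherwise. For a vector of integers $a\in\{0,1\}^{2t}$, let $\chi_a$ be the character with $\chi_a(e_i)=(-1)^{a_i}$. We are looking for a set $\C$ such that the residue of $\chi_a(\C)$ determines $a_0,\dots,a_{t-2}$.

If $V$ is a subspace, then $\chi(V)=|V|$ when $\chi|_V=1$ and $\chi(V)=0$ otherwise. Translating a set by $g$ multiplies its character sum by $\chi(g)$. We write $V^*:=V\setminus\{0\}$ and
\[W_n:=\langle e_n,\dots,e_{2t-1}\rangle,\]
so that $\dim W_n=2t-n$.

A \textsl{partial spread} is a family of subspaces of equal dimension, any two of which meet only in zero. The following construction is standard; see \cite{HKK} for background.

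\begin{lem}\label{lem:spread}
  Let $K$ have dimension $\kappa+m$, where $m\geq\kappa\geq1$, and let $F$ be a subspace of dimension $m$. Then $K\setminus F$ is the disjoint union of $2^m$ sets $V^*$, where each $V$ is a subspace of dimension $\kappa$. In particular, a space of dimension $2\kappa$ contains a partial spread of $2^\kappa+1$ subspaces of dimension $\kappa$.
\end{lem}
\begin{proof}
  Identify $F$ with the field of order $2^m$, and $K$ with $F_0\times F$ for a $\kappa$-dimensional subspace $F_0$ of this field. Take the subspaces $\{(x,sx):x\in F_0\}$ for $s\in F$. When $m=\kappa$ we may add $F$ itself.
\end{proof}

The next lemma is our main tool for prescribing character sums.

\begin{lem}\label{lem:tool}
  Let $U$ and $K$ be subspaces of $G$ with $U\cap K=\{0\}$ and $\dim U=r$, where $1\leq r\leq t$. Let $V_1,\dots,V_N$ be a partial spread in $K$ whose members have dimension $t+1-r$. Let $j$ be an integer-valued function on the non-trivial characters of $U$, put $J:=\sum_{\psi\neq1}|j(\psi)|$, and let $\nu\geq0$ be an integer with $J+\nu\leq N$. Then there is a set $D\subseteq\bigcup_s(U+V_s^*)$ such that for every character $\chi$ of $G$,
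  \[\chi(D)\equiv
  \begin{cases}
    2^{r-1}j(\chi|_U)&\text{if }\chi|_U\neq1,\\
    -2^{r-1}(J+2\nu)&\text{if }\chi|_U=1.
  \end{cases}\]
\end{lem}
\begin{proof}
  We choose subsets $L_1,\dots,L_N$ of $U$. For each $\psi\neq1$, let $|j(\psi)|$ of them be equal to $\{x\in U:\psi(x)=-\sgn j(\psi)\}$. Let $\nu$ of the others be $U$ and let the rest be empty. A set chosen for $\psi$ has indicator function $\frac12(1-\sgn j(\psi)\,\psi)$ on $U$. So its sum under $\chi$ is $2^{r-1}$ if $\chi|_U=1$, is $-2^{r-1}\sgn j(\psi)$ if $\chi|_U=\psi$, and is zero otherwise. In particular, every $\chi(L_s)$ is divisible by $2^{r-1}$.

  Let $D$ be the union of the pairwise disjoint sets $L_s+V_s^*$. Since $\chi(V_s)$ is divisible by $2^{t+1-r}$, we get
  \[\chi(D)=\sum_s\chi(L_s)\bigl(\chi(V_s)-1\bigr)\equiv-\sum_s\chi(L_s),\]
  and this is the stated value.
\end{proof}

\begin{xmpl}\label{ex:eight}
  Let $t=4$ and write $G=\langle e_1,e_2\rangle\oplus K$ with $e_0\in K$. Take a partial spread $V_0,\dots,V_8$ of three-dimensional subspaces of $K$, numbered so that $e_0\in V_0$. Put
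  \[L_1=L_2=\{e_1,e_1+e_2\},\quad L_3=\dots=L_6=\{0,e_1\},\quad L_7=L_8=\{0,e_1+e_2\}\]
  and $\C:=\{e_0\}\cup\bigcup_{s=1}^8(L_s+V_s^*)$. Then
  \[\chi_a(\C)\equiv(-1)^{a_0}+4a_1-8a_2\pmod{16}.\]
  The eight choices of $(a_0,a_1,a_2)$ give the eight odd residues. So $\langle e_0,e_1,e_2\rangle$ is a strongly cospectral subgroup of order eight in a graph of degree $113$ on $256$ vertices.
\end{xmpl}

In general, we will record the coordinate $a_i$ by a term $\pm2^{i+1}a_i$. Several such terms can be produced inside one subspace $W_n$.

\begin{lem}\label{lem:digits}
  Let $n\geq0$ and let $I$ be a non-empty set of at most $n+2$ integers $i$, each satisfying $n\leq i\leq t-2-n$. Then there is a set $D\subseteq W_n$ with
  \[\chi_a(D)\equiv\sum_{i\in I}\pm2^{i+1}a_i\]
  for all $a$, where the signs do not depend on $a$.
\end{lem}
\begin{proof}
  Write $W_n=U\oplus K$, where $U$ has dimension $r=n+2\leq t$ and contains $e_i$ for all $i\in I$. Then $\dim K=2\kappa$ with $\kappa=t-1-n=t+1-r$, so $K$ contains a partial spread of $2^\kappa+1$ subspaces of dimension $\kappa$. Let $p:=\max I$ and define
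  \[j(\chi_a|_U):=\sum_{i\in I\setminus\{p\}}2^{i-n}a_i-2^{p-n}a_p.\]
  This formula gives zero for the trivial character. If we fix $a_i$ for $i\in I\setminus\{p\}$, the two values of $|j|$ add up to $2^{p-n}$. So $|j|$ has average $2^{p-n-1}$ over the $2^{n+2}$ characters of $U$, and $J=2^{p+1}\leq2^\kappa$. Apply Lemma \ref{lem:tool} with $\nu=(2^\kappa-J)/2$. When $\chi_a|_U=1$ we get $\chi_a(D)\equiv-2^t\equiv0$. Thus $\chi_a(D)\equiv2^{n+1}j(\chi_a|_U)$ for every $a$.
\end{proof}

Multiples of $2^{t-1}$ are easier to obtain, because their sign does not matter. By a \textsl{triple} or a \textsl{quadruple} we mean a set of three or four distinct vectors with sum zero. The triples are precisely the sets $V^*$ with $\dim V=2$.

\begin{lem}\label{lem:flip}
  Let $U$ be a subspace of dimension $t-1$ and let $\Psi$ be a set of non-trivial characters of $U$. Suppose we are given $|\Psi|$ quadruples whose elements lie in $4|\Psi|$ distinct cosets of $U$. Then the union of these cosets contains a set $D$ such that $\chi(D)\equiv2^{t-1}\one_\Psi(\chi|_U)$ for all $\chi$.
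\end{lem}
\begin{proof}
  Taking disjoint unions, it suffices to consider one character $\psi$ and one quadruple $\{g_1,g_2,g_3,g_4\}$. Let $L$ be the kernel of $\psi$ and put
  \[D:=\bigl(\{g_1,g_2,g_3\}+L\bigr)\cup\bigl(g_4+(U\setminus L)\bigr).\]
  If $\chi|_U\notin\{1,\psi\}$, then $\chi(D)=0$. Otherwise
  \[\chi(D)=2^{t-2}\bigl(\chi(g_1)+\chi(g_2)+\chi(g_3)\pm\chi(g_4)\bigr),\]
  with a plus sign if $\chi|_U=1$ and a minus sign if $\chi|_U=\psi$. The four signs $\chi(g_i)$ have product one, so the second factor is $0$ modulo four in the first case and $2$ modulo four in the second.
\end{proof}

\section{Packing triples and quadruples}

We will need to fill most of a $t$-dimensional space with triples and quadruples while avoiding three given subspaces.

Let $t\geq10$, and put $k:=\lfloor t/2\rfloor$ and $q:=2^k$. Consider a space $Z\oplus P$, where $\dim Z=t-2k\leq1$ and $\dim P=2k$. We identify $P$ with $\F_q^2$ and call its $q+1$ one-dimensional $\F_q$-subspaces \textsl{lines}.

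\begin{lem}\label{lem:packing}
  Let $\ell_1,\ell_2,\ell_3$ be distinct lines. The complement of $Z+(\ell_1\cup\ell_2\cup\ell_3)$ in $Z\oplus P$ contains $2^{t-2}$ triples and $2^{t-4}(1-16/q)$ quadruples, all pairwise disjoint.
\end{lem}
\begin{proof}
  Let $c:=|Z|$, so $cq^2=2^t$. For each line $\ell$, the set $Z+\ell^*$ is the union of $c$ sets $z+\ell^*$, which we call \textsl{rays}. Distinct rays are disjoint.

  On any three distinct lines we can choose non-zero vectors $p_i$, one on each, with sum zero. The same holds for four distinct lines: decompose a non-zero vector of a fifth line along the first two lines, and again along the last two. If $z_i\in Z$ also have sum zero, then the sets $\{z_i+sp_i\}_i$, for $s\in\F_q\setminus\{0\}$, partition the union of the corresponding rays into $q-1$ triples or quadruples.

  Taking all $z_i$ equal, we see that the rays of four lines yield $c(q-1)$ quadruples. We claim that the rays of six lines $m_1,\dots,m_6$ yield $2c(q-1)$ triples. This is clear if $c=1$. If $Z=\{0,z\}$, group the twelve rays as follows:
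  \begin{gather*}
    (m_1^*,\ m_2^*,\ m_3^*),\qquad(z+m_1^*,\ z+m_4^*,\ m_5^*),\\
    (z+m_2^*,\ z+m_5^*,\ m_6^*),\qquad(z+m_3^*,\ z+m_6^*,\ m_4^*).
  \end{gather*}

  Now divide the $q-2$ lines other than $\ell_1,\ell_2,\ell_3$ into $q/8$ groups of six, $q/16-1$ groups of four, and two further lines $\ell$ and $\ell'$. Lemma \ref{lem:spread}, applied to $Z+\ell$ and a subspace of codimension two containing $Z$, gives $cq/4$ triples in $Z+\ell^*$. The non-trivial cosets in $Z+\ell'$ of a two-dimensional subspace containing $Z$ give $cq/4-1$ quadruples in $Z+(\ell')^*$. Altogether we have
  \[\frac q8\cdot2c(q-1)+\frac{cq}4=2^{t-2}\]
  triples, and the number of quadruples is
  \[\Bigl(\frac q{16}-1\Bigr)c(q-1)+\frac{cq}4-1\geq cq\Bigl(\frac q{16}-1\Bigr)=2^{t-4}\Bigl(1-\frac{16}q\Bigr).\qedhere\]
\end{proof}

\section{Graphs attaining the bound}

We first say exactly which character sums we are aiming for.

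\begin{lem}\label{lem:decode}
  Suppose that $D\subseteq G$ satisfies
  \[\chi_a(D)\equiv4\gamma(a_0)+\sum_{i=1}^{t-2}\eps_i(a)2^{i+1}a_i\]
  for all $a$, where $\gamma$ is integer-valued and $\eps_i(a)=\pm1$ depends only on $a_0,\dots,a_{i-1}$. Then $\langle e_0,\dots,e_{t-2}\rangle$ is strongly cospectral in some Cayley graph of $G$.
\end{lem}
\begin{proof}
  Let $\C$ be the symmetric difference of $D$ and $\{e_0\}$, with zero removed if it is present. Then $\chi_a(\C)=\chi_a(D)\pm(-1)^{a_0}-\one_D(0)$, with a sign that does not depend on $a$. Suppose that $a$ and $b$ first differ in coordinate $i$, where $0\leq i\leq t-2$. Since $2^{i+2}$ divides $2^t$, the hypothesis gives
  \[\chi_a(\C)-\chi_b(\C)\equiv2^{i+1}\pmod{2^{i+2}}.\]
  So characters with the same eigenvalue agree on $e_0,\dots,e_{t-2}$, and Theorem \ref{thm:criterion} applies.
\end{proof}

For $n\geq1$, let $R_n:=e_{n-1}+W_n$. This is the set of vectors whose first non-zero coordinate has index $n-1$, so the sets $R_1,\dots,R_n,W_n$ partition $G$. By Lemma \ref{lem:digits} we could record $a_n$ and $a_{t-2-n}$ inside $R_n$, but doing so for all $n$ would leave too little room for $a_{t-2}$. Instead we use that lemma only for even $n$, and treat $a_1$, $a_{t-3}$ and $a_{t-2}$ together.

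\begin{thm}\label{thm:lower}
  For every $t\geq3$, there is a cubelike graph on $2^{2t}$ vertices with a strongly cospectral subgroup of order $2^{t-1}$.
\end{thm}
\begin{proof}
  We construct a set $D$ as in Lemma \ref{lem:decode}. If $t\leq4$, it is given by Lemma \ref{lem:digits} with $n=0$ and $I=\{1,\dots,t-2\}$. So let $t\geq5$ and define
  \[\omega(a):=(-1)^{a_{t-2}}a_{t-3},\qquad\Gamma:=\{a:a_{t-3}=0,\ a_{t-2}=1\}.\]
  Checking the four values of $(a_{t-3},a_{t-2})$, we see that
  \begin{equation}\label{eq:top}
    (-1)^{a_0}2^{t-2}\omega(a)+2^{t-1}\one_\Gamma(a)\equiv(-1)^{a_0}2^{t-2}a_{t-3}+2^{t-1}a_{t-2}.
  \end{equation}
  If $t\leq9$, let $\Gamma':=\emptyset$. If $t\geq10$, split $\Gamma$ into eight \textsl{parts} according to the value of $(a_{t-1},a_t,a_{t+1})$. Let $\Gamma'$ be the union of two parts when $t\in\{10,11\}$, and of three parts when $t\geq12$.

  \medskip\noindent\textsl{Step 1: the coordinates $a_2,\dots,a_{t-4}$.}
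  For even $n\geq2$, let
  \[I_n:=\bigl\{i:\min(i,\,t-2-i)\in\{n,n+1\}\bigr\}.\]
  The non-empty sets $I_n$ partition $\{i:2\leq i\leq t-4\}$. Each has at most four elements, all between $n$ and $t-2-n$. Apply Lemma \ref{lem:digits} to each non-empty $I_n$ and translate the resulting set by $e_{n-1}$. This moves it into $R_n$ and multiplies its character sums by $(-1)^{a_{n-1}}$. The union $D_1$ of these translates satisfies
  \begin{equation}\label{eq:D1}
    \chi_a(D_1)\equiv\sum_{i=2}^{t-4}\eps_i(a)2^{i+1}a_i,
  \end{equation}
  where $\eps_i(a)=\pm1$ depends only on $a_0,\dots,a_{i-1}$. The set $D_1$ lies in the union of the $R_n$ with $n$ even. Moreover, $D_1\subseteq R_2$ if $t\leq9$, and $D_1\subseteq R_2\cup R_4$ if $t\leq11$.

  \medskip\noindent\textsl{Step 2: a subset of $W_1$.}
  We find $D_2\subseteq W_1$ with
  \begin{equation}\label{eq:D2}
    \chi_a(D_2)\equiv4(a_1-1)+2^{t-2}\omega(a)+2^{t-1}\one_{\Gamma'}(a).
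  \end{equation}

  Suppose first that $t\leq9$. Let $U=\langle e_1,e_{t-3},e_{t-2}\rangle$. A complement of $U$ in $W_1$ has dimension $2(t-2)$, so it contains a partial spread of $2^{t-2}+1$ subspaces of dimension $t-2$. On the non-trivial characters of $U$, define
  \[j(\chi_a|_U):=a_1-1+2^{t-4}\omega(a).\]
  The seven values of $j$ are $2^{t-4}$, $2^{t-4}-1$, $-2^{t-4}$, $-2^{t-4}-1$, $-1$, $0$ and $0$, so $J=2^{t-2}+1$. Let $D_2$ be given by Lemma \ref{lem:tool} with $\nu=0$. Then \eqref{eq:D2} holds when $\chi_a|_U\neq1$. It also holds when $\chi_a|_U=1$, because $-4J\equiv-4$.

  Now suppose that $t\geq10$. We obtain the three terms of \eqref{eq:D2} from three disjoint sets. Let
  \[U:=\langle e_1,e_{t-3},e_{t-2},\dots,e_{2t-6}\rangle,\]
  which has dimension $t-1$. Write $W_1=U\oplus Z\oplus P$, with $Z$, $P$ and $k$ as in the previous section, and choose lines $\ell_1,\ell_2,\ell_3$, triples and quadruples as in Lemma \ref{lem:packing}.

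  For the first term, let $U_0$ be a three-dimensional subspace of $U$ containing $e_1$, and write $U\oplus Z=U_0\oplus Y$. Then $\dim Y=2(t-2-k)$, so $Y$ contains a partial spread $Y_1,Y_2,Y_3$ with members of dimension $t-2-k$. The three subspaces $Y_s\oplus\ell_s$ have dimension $t-2$ and form a partial spread in $Y\oplus P$. Apply Lemma \ref{lem:tool} to $U_0$ and this partial spread, with $j(\chi_a|_{U_0})=a_1-1$ and $\nu=0$. Here $J=3$, so the resulting set has character sum congruent to $4(a_1-1)$ if $\chi_a|_{U_0}\neq1$, and to $-12$ otherwise. It is disjoint from $U_0$. Adjoining $U_0$ leaves the first value unchanged and turns the second into $-4$. We obtain a set
  \[B_1\subseteq U+Z+(\ell_1\cup\ell_2\cup\ell_3)\]
  with $\chi_a(B_1)\equiv4(a_1-1)$ for all $a$.

  For the second term, note that the $2^{t-2}$ triples give a partial spread of two-dimensional subspaces of $Z\oplus P$. Apply Lemma \ref{lem:tool} to $U$ and this partial spread, with $j(\chi_a|_U)=\omega(a)$ and $\nu=0$. Here $J=2^{t-2}$ and $2^{t-2}J\equiv0$, so we obtain a set $B_2$ with $\chi_a(B_2)\equiv2^{t-2}\omega(a)$ for all $a$.

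  For the third term, note that $U$ contains $e_{t-3},\dots,e_{t+1}$. So each part of $\Gamma$ consists of those $a$ for which $\chi_a|_U$ lies in a certain set of $2^{t-6}$ non-trivial characters. We have $2^{t-4}(1-16/q)$ quadruples. If $t\in\{10,11\}$, then $q=32$ and this number is $2\cdot2^{t-6}$. If $t\geq12$, then $q\geq64$ and it is at least $3\cdot2^{t-6}$. In either case Lemma \ref{lem:flip} gives a set $B_3$ with $\chi_a(B_3)\equiv2^{t-1}\one_{\Gamma'}(a)$.

  By Lemma \ref{lem:packing}, no coset of $U$ meets two of $B_1,B_2,B_3$. Hence their union $D_2$ satisfies \eqref{eq:D2}.

  \medskip\noindent\textsl{Step 3: the rest of $\Gamma$.}
  We find a set $D_3$, disjoint from $D_1$ and $R_1$, with
  \begin{equation}\label{eq:D3}
    \chi_a(D_3)\equiv2^{t-1}\one_{\Gamma\setminus\Gamma'}(a).
  \end{equation}
  We will apply Lemma \ref{lem:flip} to $U':=\langle e_{t-3},\dots,e_{2t-5}\rangle$, which has dimension $t-1$. If $n\leq t-3$, then $U'\subseteq W_n$, and a complement of $U'$ in $W_n$ has dimension $t+1-n$. Splitting a translate of this complement into cosets of a two-dimensional subspace, we see that each coset of $W_n$ supplies $2^{t-1-n}$ quadruples whose elements lie in distinct cosets of $U'$.

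  If $t\leq9$, then $\Gamma$ corresponds to $2^{t-3}$ non-trivial characters of $U'$, and $W_2$ supplies $2^{t-3}$ quadruples. So we can take $D_3\subseteq W_2$. If $t\geq10$, then each part of $\Gamma$ corresponds to $2^{t-6}$ non-trivial characters of $U'$. The coset $R_3$ supplies enough quadruples for four parts, and each of $R_5$ and $W_5$ supplies enough for one. When $t\in\{10,11\}$, six parts remain and we take $D_3\subseteq R_3\cup R_5\cup W_5$. When $t\geq12$, five parts remain and we take $D_3\subseteq R_3\cup R_5$. In all cases $D_3$ avoids $R_1$, and by the end of Step 1 it avoids $D_1$.

  \medskip
  Finally, let $D:=D_1\cup(e_0+D_2)\cup D_3$. As $e_0+D_2\subseteq R_1$, this union is disjoint. Combining \eqref{eq:top}, \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:D3}, we get
  \[\chi_a(D)\equiv(-1)^{a_0}4(a_1-1)+\sum_{i=2}^{t-4}\eps_i(a)2^{i+1}a_i+(-1)^{a_0}2^{t-2}a_{t-3}+2^{t-1}a_{t-2}.\]
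  This has the form required in Lemma \ref{lem:decode}, with $\gamma(a_0)=-(-1)^{a_0}$.
\end{proof}

We can now deduce the theorem stated in the introduction.

\begin{cor}\label{cor:main}
  For $d\geq6$, the maximum number of pairwise strongly cospectral vertices in a cubelike graph on $2^d$ vertices is $2^{\lfloor d/2\rfloor-1}$. It is attained by a connected graph.
\end{cor}
\begin{proof}
  The upper bound is Theorem \ref{thm:upper}. For the lower bound, apply Theorem \ref{thm:lower} with $t=\lfloor d/2\rfloor$. Lemma \ref{lem:double} lets us add a dimension if $d$ is odd, and then pass to the complement if the graph is disconnected.
\end{proof}

Equivalently, for $k\geq3$ the smallest cubelike graph with $2^k$ pairwise strongly cospectral vertices has exactly $4^{k+1}$ vertices. In particular, the graph in Example \ref{ex:eight} is as small as possible.

\section{Further work}

Our construction applies only to elementary abelian groups. Is Theorem \ref{thm:upper} also tight for the groups $\Z_4^t$?

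We have made no attempt to keep the degree small. A cubelike graph of degree $n$ has at most $n+1$ distinct eigenvalues, so a strongly cospectral subgroup of order $h$ requires degree at least $h-1$. The graphs in Theorem \ref{thm:lower} have degree less than $4h^2$. What is the least possible degree?

Finally, our upper bound uses the integrality of the eigenvalues, whereas the multiplicity bound of \cite{AG} applies to every Cayley graph whose connection set is closed under conjugation. What is the order of growth of the largest strongly cospectral set among all such graphs on $n$ vertices?

\end{document}
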